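\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\def\g{\mathfrak{g}}
\def\s{\mathfrak{s}}
\def\aa{\mathfrak{a}}
\def\bb{\mathfrak{b}}
\def\cc{\mathfrak{c}}
\def\nn{\mathfrak{n}}
\def\mm{\mathfrak{m}}
\def\zz{\mathfrak{z}}
\def\gl{\mathfrak{gl}}
\def\so{\mathfrak{so}}
\def\kk{\Bbbk}
\def\bz{{\bar 0}}
\def\bo{{\bar 1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Universality of Lie superalgebras of Cartan type]{Universality of Lie superalgebras of Cartan type and the dimensional lower bounds for modular representations}
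\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B50; Secondary 17B10, 17B35, 17B66}
\keywords{Lie superalgebras of Cartan type, reduced enveloping algebras, super Kac--Weisfeiler property, modules of minimal dimension}

\begin{abstract}
Let $\kk$ be an algebraically closed field of characteristic $p>2$. We prove that each of the series $W(n)$, $S(n)$, $H(n)$ of Lie superalgebras of Cartan type is universal for modular representation theory. Every reduced enveloping algebra of every finite-dimensional restricted Lie superalgebra occurs, up to a matrix factor and a nilpotent ideal, as a reduced enveloping algebra in the series. The matrix factor is exactly the ratio of the two Kac--Weisfeiler numbers. We deduce that for large $n$, with a threshold independent of $p$, the super Kac--Weisfeiler property fails for these algebras. We also find nilpotent $p$-characters for which the Kac--Weisfeiler bound is valid but is not attained. In both cases the discrepancy is unbounded as $n$ grows.
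\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The work of Wang--Zhao \cite{WZ} and Zeng--Shu \cite{ZS2,ZS3} raises two questions about a restricted Lie superalgebra. Does the Kac--Weisfeiler number divide the dimension of every module with a given $p$-character? Is there a module of exactly that dimension? Those papers treat basic Lie superalgebras. Here we turn to the Cartan type part of Kac's list \cite{K}, and answer both questions for the series $W$, $S$ and $H$ in large rank.

\subsection{}
For a restricted Lie algebra and a $p$-character $\chi$, let $2d$ be the rank of the form $\chi([\cdot,\cdot])$. In the reductive case, under the standard hypotheses, Premet \cite{P} proved the conjecture of Kac and Weisfeiler \cite{WK} that $p^d$ divides the dimension of every module with $p$-character $\chi$. Premet and Topley \cite{PT} proved that the dimension $p^d$ occurs.

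Recently Shi \cite{Sh} extended both statements to Lie algebras of dimension less than $p$ with a suitable $p$-map. His result covers every restricted subalgebra $\mathfrak q\subseteq\gl(V)$ with $p>\max(\dim\mathfrak q,\dim V)$. He shows that each reduced enveloping algebra of $\mathfrak q$ maps, with nilpotent kernel, onto a matrix algebra over a reduced enveloping algebra of a reductive Lie algebra.

\subsection{}
Let $\g=\g_\bz\oplus\g_\bo$ be a restricted Lie superalgebra and $\chi\in\g_\bz^*$. Write $d_0(\chi)$ and $d_1(\chi)$ for the ranks of $\chi([\cdot,\cdot])$ on $\g_\bz$ and $\g_\bo$. The \emph{Kac--Weisfeiler number} of $\chi$ is
\[
\kappa(\chi)=p^{d_0(\chi)/2}\,2^{\lceil d_1(\chi)/2\rceil}.
\]
One says that $\g$ has the \emph{super Kac--Weisfeiler property} if $\kappa(\chi)$ divides the dimension of every $U_\chi(\g)$-module, for every $\chi$. Wang and Zhao established this property for basic Lie superalgebras under restrictions on $p$, which were later relaxed in \cite{Z}. They asked which Lie superalgebras have it \cite[\S2]{WZ}.

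Zeng and Shu showed that for basic $\g$ and $p\gg0$ the dimension $\kappa(\chi)$ occurs, provided the complex finite $W$-superalgebras have representations of dimension one or two \cite{ZS2}. They obtained such modules in type $A$ \cite{ZS1} and for minimal nilpotent $p$-characters \cite{ZS3}.

\subsection{}
For algebras of Cartan type, much of the literature gives conditions on $\chi$ under which modules induced from the standard maximal subalgebra are simple. We refer to \cite{HZ} for Lie algebras and to \cite{SZ} for Witt superalgebras. Such criteria move the dimension problem to a large non-reductive subalgebra, and leave open which dimensions occur.

\subsection{}
Our main result is that everything occurs.

\begin{theorem}\label{main}
Let $\s$ be a finite-dimensional restricted Lie superalgebra over $\kk$. There is an integer $n(\s)$ with the following property. Let $n\geqslant n(\s)$, and let $\g$ be $W(n)$, $S(n)$ or $H(n)$. For every $\psi\in\s_\bz^*$ there exist $\chi\in\g_\bz^*$, a superspace $F$ of dimension $\kappa(\chi)/\kappa(\psi)$, and a surjective homomorphism of superalgebras
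\[
U_\chi(\g)\longrightarrow \End(F)\otimes U_\psi(\s)
\]
with nilpotent kernel. In particular, $V\mapsto F\otimes V$ is a bijection from simple $U_\psi(\s)$-modules to simple $U_\chi(\g)$-modules, and
\[
\frac{\dim(F\otimes V)}{\kappa(\chi)}=\frac{\dim V}{\kappa(\psi)}.
\]
\end{theorem}

Thus the problem of finding the simple modules and their dimensions for any one of the three series contains the same problem for all restricted Lie algebras and superalgebras.

We call $\chi$ \emph{nilpotent} if it vanishes on the components of non-positive degree for some $\mathbb Z$-grading of $\g$. Then a one-parameter group of automorphisms contracts $\chi$ to $0$. The two questions above have the following answers.

\begin{theorem}\label{bounds}
Let $t\geqslant1$ and $n\geqslant 16t^2+114t+24$. Let $\g$ be $W(n)$, $S(n)$ or $H(n)$, in any characteristic $p>2$.
\begin{itemize}
\item[(1)] There is a $p$-character $\chi$ for which $U_\chi(\g)$ has a simple module of dimension $\kappa(\chi)/2^t$. Hence $\g$ does not have the super Kac--Weisfeiler property.
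\item[(2)] There is a nilpotent $p$-character $\chi$ for which the dimension of every simple $U_\chi(\g)$-module is divisible by $\kappa(\chi)$ and is at least $2^t\kappa(\chi)$. Hence the bound is valid for $\chi$ and is not attained.
\end{itemize}
\end{theorem}

The threshold does not depend on $p$. When $p$ is large compared with $n$, Shi's theorem applies to $\g_\bz$, so both failures are caused by the odd part. If $n$ is allowed to depend on $p$, no divisibility by powers of $p$ survives either.

\begin{corollary}\label{ratios}
Let $x$ be a positive rational number whose denominator has the form $2^ap^b$. For all large $n$, each of $W(n)$, $S(n)$, $H(n)$ has a simple module $M$, with $p$-character $\chi$, such that $\dim M=x\,\kappa(\chi)$.
\end{corollary}

These results do not determine the simple modules of basic Lie superalgebras, and they do not address the conjecture of \cite{ZS2}. We do not treat the deformed series $\widetilde S(n)$ or small values of $n$, and we have not tried to optimize the threshold.

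\subsection{}
The proof of Theorem \ref{main} has two parts. First we show that a suitable linear function of degree one on a graded Lie superalgebra reduces its representation theory to that of the stabilizer in degree zero. This is a variant of the induction method of \cite{WK}, combined with the Kazhdan filtration familiar from finite $W$-algebras. We state it in the form used in \cite{Sh}.

Next we show that every $\s$ is such a stabilizer in each Cartan series, up to a nilpotent ideal. This is in the spirit of the theorem of Gordeev--Popov \cite{GP} and Milne \cite{M} that algebraic groups are automorphism groups of algebras. The difficulty here is that only odd coordinates are available, so the odd part of $\s$ has to act non-linearly. We handle it with an odd version of the rigidity of Cartan connections.

Theorem \ref{bounds}(1) then comes from a familiar effect: passing from weights to $p$-characters need not preserve linear relations (see the examples discussed in \cite[\S1.1]{Sh}). Theorem \ref{bounds}(2) comes from an odd analogue of Groenewold's obstruction to quantization \cite{G}. The cubic function of three odd variables has zero Poisson bracket with itself, but its quantization has nonzero square.

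\subsection{}
In \S\ref{prelim} we fix notation. The reduction along a grading is proved in \S\ref{reduction}. In \S\ref{stabilizers} we compute stabilizers in Cartan type and prove Theorem \ref{main}, modulo Proposition \ref{centralizer}. Theorem \ref{bounds} and Corollary \ref{ratios} are proved in \S\ref{lower}. The final section \S\ref{last} contains the proof of Proposition \ref{centralizer}.

\subsection{}
The ground field $\kk$ is algebraically closed of characteristic $p>2$. Lie superalgebras are finite-dimensional, and for $p=3$ we require $[x,[x,x]]=0$ for odd $x$. Modules, ideals and tensor products are taken in the super sense, and $|x|$ is the parity of $x$. We write $\lceil a\rceil$ for the least integer $\geqslant a$. Elements of $\g_\bz^*$ are identified with even linear functions on $\g$. A $\mathbb Z$-grading $\g=\bigoplus\g(j)$ is always compatible with parity and satisfies $\g(j)_\bz^{[p]}\subseteq\g(pj)$.

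\section{Preliminaries}\label{prelim}

\subsection{Reduced enveloping algebras}
The algebra $U_\chi(\g)$ is the quotient of $U(\g)$ by the relations $x^p-x^{[p]}=\chi(x)^p$ for $x\in\g_\bz$. It has the usual PBW basis, with exponents less than $p$ for even elements and at most $1$ for odd elements \cite[\S2]{WZ}.

\begin{defn}
We say that $(\g,\chi)$ \emph{reduces to} $(\s,\psi)$ if the following hold for some integers $a,b\geqslant0$:
\begin{itemize}
\item[(1)] $d_0(\chi)=d_0(\psi)+2a$ and $d_1(\chi)=d_1(\psi)+2b$;
\item[(2)] there is a surjection $U_\chi(\g)\to\End(F)\otimes U_\psi(\s)$ with nilpotent kernel, where $\dim F=p^a2^b$.
\end{itemize}
\end{defn}

This relation is transitive, and it implies $\dim F=\kappa(\chi)/\kappa(\psi)$.

\begin{lemma}\label{positive}
Let $\mathfrak h=\bigoplus_{j\geqslant0}\mathfrak h(j)$ be a graded restricted Lie superalgebra. Extend $\psi\in\mathfrak h(0)_\bz^*$ by zero to $\mathfrak h$. Then $(\mathfrak h,\psi)$ reduces to $(\mathfrak h(0),\psi)$.
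\end{lemma}
\begin{proof}
The finite-dimensional algebra $U_\psi(\mathfrak h)$ is non-negatively graded, with degree zero part $U_\psi(\mathfrak h(0))$. The form $\psi([\cdot,\cdot])$ is pulled back from $\mathfrak h(0)$. So we can take $a=b=0$.
\end{proof}

\subsection{Lie superalgebras of Cartan type}
Let $\Lambda(n)$ be the Grassmann algebra on $n$ odd generators, and let $W(n)$ be its Lie superalgebra of derivations. Let $\int f$ be the coefficient of the top monomial in $f$. The pairing $(f,g)\mapsto\int fg$ is non-degenerate. We define the divergence of $v\in W(n)$ by
\begin{equation}\label{div}
\int v(f)=-\int\dv(v)f\qquad(f\in\Lambda(n)),
\end{equation}
and put $S(n)=\ker\dv$.

A non-degenerate symmetric form on the span of the generators extends to an even Poisson bracket on $\Lambda(n)$, and $\int\{f,g\}=0$ for all $f,g$. The algebra $H(n)$ is spanned by the derivations $\{f,\cdot\}$, where $f$ runs over the monomials of length $1,\dots,n-1$. In computations we identify $\{f,\cdot\}$ with $f$ modulo constants. All three algebras are restricted, the $p$-map being the $p$-th power of derivations.

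We will use the following standard construction. Adjoin to $\Lambda(\sigma_1,\dots,\sigma_r)$ odd variables $\pi_i$ with $\{\pi_i,\sigma_j\}=\delta_{ij}$ and $\{\sigma_i,\sigma_j\}=\{\pi_i,\pi_j\}=0$. For $v\in W(r)$ put $H_v=\sum_i v(\sigma_i)\pi_i$. Then
\begin{equation}\label{lift}
\{H_v,f\}=v(f)\quad(f\in\Lambda(\sigma)),\qquad \{H_v,H_w\}=H_{[v,w]}.
\end{equation}

\subsection{Lie derivatives}
An \emph{even $1$-form} is an even left $\Lambda(r)$-linear map $\alpha:W(r)\to\Lambda(r)$. Its Lie derivative along $v$ is
\[
(L_v\alpha)(w)=v(\alpha(w))-\alpha([v,w]).
\]
This map is $\Lambda(r)$-linear in $w$, up to the Koszul sign. Therefore $L_v\alpha=0$ if and only if $\int(L_v\alpha)(w)=0$ for all $w$.

Two cases will be needed. If $\alpha(w)=w(h)$ with $h$ even, then $(L_v\alpha)(w)=\pm w(v(h))$. If $\alpha(w)=w(f)g$ with $f,g$ odd, then
\begin{equation}\label{Lie}
(L_v\alpha)(w)=(-1)^{|v||w|}\big(w(v(f))\,g+(-1)^{|v|}w(f)\,v(g)\big).
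\end{equation}

\section{The reduction along a grading}\label{reduction}

Let $\g=\bigoplus_j\g(j)$ be a graded restricted Lie superalgebra. Let $\lambda$ be an even linear function that vanishes on $\g(j)$ for $j\neq1$. Its stabilizer $\g^\lambda=\{x\mid\lambda([x,\g])=0\}$ is a graded restricted subalgebra. We call $\lambda$ \emph{good} if $\g^\lambda(j)=0$ for all $j<0$.

\begin{prop}\label{reduce}
Let $\lambda$ be good, and let $\varphi$ be an even linear function that vanishes on $\g(j)$ for $j\neq0$. Put $\chi=\lambda+\varphi$ and $\aa=\g^\lambda(0)$. Then $(\g,\chi)$ reduces to $(\aa,\varphi|_\aa)$.
\end{prop}

\begin{proof}
Put $\nn=\bigoplus_{j>0}\g(j)$, $\bb=\aa\oplus\nn$ and $B=U_\varphi(\aa)$. Choose homogeneous elements $e_1,\dots,e_q$, of degrees $\leqslant0$, forming a basis of a complement to $\bb$. Let $a$ of them be even and $b$ odd. For $j\leqslant0$, an element $x\in\g(j)$ with $\lambda([x,\g(1-j)])=0$ lies in $\bb$. Hence there are homogeneous $f_1,\dots,f_q\in\nn$ with
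\begin{equation}\label{dual}
\lambda([f_i,e_j])=\delta_{ij}.
\end{equation}

Step 1: We compare the ranks. Orthogonal complements are taken with respect to $\chi([\cdot,\cdot])$. Since $[\bb,\nn]\subseteq\nn$ and $\lambda([\aa,\g(1)])=0$, we have $\bb\subseteq\nn^\perp$.

Suppose $x\notin\bb$. Its lowest component $x_j$ has $j\leqslant0$ and does not lie in $\bb$. Choose $y\in\g(1-j)$ with $\lambda([x_j,y])\neq0$. Then $\chi([x,y])=\lambda([x_j,y])\neq0$. Thus $\nn^\perp=\bb$, and so $\bb^\perp=\nn+\g^\perp\subseteq\bb$.

It follows that, in each parity, restriction to $\bb$ lowers the rank by twice the codimension of $\bb$. On $\bb$ the form is pulled back from $\varphi([\cdot,\cdot])$ on $\aa$. This gives
\[
d_0(\chi)=d_0(\varphi|_\aa)+2a,\qquad d_1(\chi)=d_1(\varphi|_\aa)+2b.
\]

Step 2: The function $\lambda$ vanishes on $[\bb,\bb]$ and on $\g(pj)$ for $j\geqslant0$. So every $B$-module $V$ becomes a $U_\chi(\bb)$-module if we let $\nn$ act through $\lambda$. Put
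\[
\Ind V=U_\chi(\g)\otimes_{U_\chi(\bb)}V=F\otimes V,
\]
where $F$ is spanned by the reduced ordered monomials $e^{\mathbf a}$ in the $e_i$. Note that $\dim F=p^a2^b$. For a $U_\chi(\g)$-module $M$, put
\[
M^\lambda=\{m\in M\mid fm=\lambda(f)m\text{ for all }f\in\nn\}.
\]
This space is stable under $\aa$. The shift $f\mapsto f-\lambda(f)$ identifies $U_0(\nn)$ with $U_\chi(\nn)$, and $U_0(\nn)$ is local because $\nn$ is positively graded. Hence $M^\lambda\neq0$ whenever $M\neq0$.

Step 3: We claim that
\begin{equation}\label{eigen}
(\Ind V)^\lambda=1\otimes V.
\end{equation}
Give $\g(j)$ the Kazhdan degree $1-j$, and let $U_s$ be the resulting increasing filtration of $U(\g)$. Commutators lower this degree by one, and $\gr U(\g)$ is the supersymmetric algebra $\operatorname{Sym}(\g)$.

Put $M=\Ind V$ and $M_s=U_s(1\otimes V)$. The space $U_s$ is spanned by the ordered monomials $e^{\mathbf a}uu'$ of degree $\leqslant s$, with $u$ a monomial in $\aa$ and $u'$ a monomial in $\nn$. We note three facts:
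\begin{itemize}
\item the factor $u'$ kills $V$ unless it has degree $0$, and in that case it acts by a scalar;
\item the factor $u$ preserves $V$, and has positive degree unless $u=1$;
\item replacing $e_i^p$ by $e_i^{[p]}+\chi(e_i)^p$ lowers the degree.
\end{itemize}
By induction on $s$, the space $M_s$ is spanned by the vectors $e^{\mathbf a}\otimes v$ with $e^{\mathbf a}$ reduced and of degree $\leqslant s$. In particular $M_0=1\otimes V$.

Thus $\gr M=\mathcal O\otimes V$, where $\mathcal O$ is the supersymmetric algebra on the $e_i$ modulo the $p$-th powers of the even ones. The algebra $\operatorname{Sym}(\g)$ acts on $\gr M$ through the homomorphism $x\mapsto\overline x$ to $\mathcal O$ that fixes the $e_i$, kills $\aa$, and equals $\lambda$ on $\nn$.

For $f\in\g(j)$ with $j>0$ we have
\[
(f-\lambda(f))(e^{\mathbf a}\otimes v)=[f,e^{\mathbf a}](1\otimes v).
\]
So $f-\lambda(f)$ maps $M_s$ to $M_{s-j}$, and induces on $\gr M$ the operator
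\[
D_f=\sum_i\overline{[f,e_i]}\,\frac{\partial}{\partial e_i}.
\]
By \eqref{dual}, $D_{f_i}$ is the sum of $\partial/\partial e_i$ and terms that do not lower the polynomial degree.

Let $m\in M^\lambda$ lie in $M_s$ but not in $M_{s-1}$. Its symbol is killed by all $D_{f_i}$. The component of lowest polynomial degree of the symbol is then killed by all $\partial/\partial e_i$, so it is constant. The symbol is homogeneous of Kazhdan degree $s$, so $s=0$. This proves \eqref{eigen}.

Step 4: Let $M'\subseteq\Ind V$ be a submodule, and put $V'=M'\cap(1\otimes V)$. By \eqref{eigen} for $V/V'$, the submodule $M'/\Ind V'$ of $\Ind(V/V')$ has no nonzero vector on which $\nn$ acts through $\lambda$. Hence $M'=\Ind V'$ by Step 2.

The module $\Ind B=F\otimes B$ carries a commuting right action of $B$. This gives a homomorphism
\[
\Phi:U_\chi(\g)\longrightarrow A:=\End(F)\otimes B,
\]
through which $U_\chi(\g)$ acts on every $\Ind V$. We have just seen that all $U_\chi(\g)$-submodules of $\Ind V$ are $A$-submodules. The left regular module $A$ has the form $\Ind V$, and $\operatorname{im}\Phi$ is a $U_\chi(\g)$-submodule of it containing $1$. Therefore $\Phi$ is surjective.

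Finally, a simple $U_\chi(\g)$-module $M$ is a quotient of $\Ind(M^\lambda)$, by Step 2. So $\ker\Phi$ kills every simple module, and is nilpotent.
\end{proof}

\section{Stabilizers in Lie superalgebras of Cartan type}\label{stabilizers}

\subsection{A rigid tensor}
Fix $m\geqslant7$. By a \emph{triple} we mean a subset $\{i,i+1,i+3\}$ of $\mathbb Z/m$. The residues $\pm1,\pm2,\pm3$ are distinct. So two different triples share at most one point, and each point lies in exactly three triples.

Let $Z$ be the span of odd variables $z_a$, $a\in\mathbb Z/m$. Put $\partial_a=\partial/\partial z_a$ and $E=\sum_a z_a\partial_a$. Let $\zz$ be $W(m)$, or $H(m)$ with $\{z_a,z_b\}=\delta_{ab}$, in its standard grading. Then $\zz(0)$ is $\gl_m$, respectively $\so_m$. The space $\zz(1)$ is spanned by the monomials $z_az_b\partial_c$, respectively $z_az_bz_c$.

\begin{lemma}\label{rigid}
There is $\rho\in\zz(1)^*$ with the following properties.
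\begin{itemize}
\item[(1)] $\rho$ is nonzero on $z_az_b\partial_c$, respectively on $z_az_bz_c$, if and only if $\{a,b,c\}$ is a triple.
\item[(2)] Suppose that $X\in\zz(0)$ and $\mu\in\kk$ satisfy $\rho([X,Y])=\mu\rho(Y)$ for all $Y\in\zz(1)$. Then $X=\mu E$ if $\zz=W(m)$, while $X=0$ and $\mu=0$ if $\zz=H(m)$.
\end{itemize}
\end{lemma}

\begin{proof}
We show that a generic $\rho$ satisfying (1) also satisfies (2).

Let $\zz=H(m)$. The symmetric matrix with entries
\[
Q_{ab}=\sum_{i<j}\rho(z_az_iz_j)\rho(z_bz_iz_j)
\]
depends equivariantly and quadratically on $\rho$. It is diagonal, and $Q_{aa}$ is the sum of the squares of the values of $\rho$ on the triples through $a$. For generic $\rho$ these entries are nonzero and distinct. The hypothesis in (2) gives $[X,Q]=\pm2\mu Q$. The diagonal of $[X,Q]$ is zero, so $\mu=0$. Then $X$ is diagonal and skew-symmetric, hence zero.

Let $\zz=W(m)$. Since $[E,Y]=Y$, we may assume $\mu=0$. Then $X$ is a derivation of the anticommutative product on $Z$ given by
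\[
z_a*z_b=\sum_c\rho(z_az_b\partial_c)z_c.
\]
Write $z_a*z_b=\gamma_{ab}z_c$ when $\{a,b,c\}$ is a triple. Let $\mathsf m_x$ be left multiplication by $x\in Z$. The invariant form $K(x,y)=\tr(\mathsf m_x\mathsf m_y)$ is diagonal, and generically non-degenerate. Let $\dagger$ denote the adjoint with respect to $K$. The invariant form $K'(x,y)=\tr(\mathsf m_x\mathsf m_y^\dagger)$ is also diagonal. The diagonal entries are
\[
K_a=\sum_{(b,c)}\gamma_{ab}\gamma_{ac},\qquad
K'_a=\sum_{(b,c)}\gamma_{ab}^2K_c/K_b,
\]
where $(b,c)$ runs over the ordered pairs that complete $a$ to a triple.

The rational functions $K'_a/K_a$ of the $\gamma$'s are pairwise distinct. Indeed, for $a\neq a'$ choose a triple $\{a,b,c\}$ not containing $a'$, and set $\gamma_{ac}=\gamma_{bc}=0$. Then all $K_i$ remain nonzero and are independent of $\gamma_{ab}$. The function $K'_{a'}$ is independent of $\gamma_{ab}$ too, whereas $K'_a$ is not.

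For generic $\rho$, therefore, $X$ commutes with a diagonal operator with distinct eigenvalues. So $X$ is diagonal. It is also skew with respect to $K$, so $X=0$.
\end{proof}

\subsection{Symmetries of $1$-forms}
Let $r$ be odd, and let $\alpha_a$, $a\in\mathbb Z/m$, be even $1$-forms on $\Lambda(\sigma)=\Lambda(\sigma_1,\dots,\sigma_r)$. Put
\[
\aa=\{v\in W(r)\mid L_v\alpha_a=0\text{ for all }a\}.
\]
We realize $W(r+m)$ and $S(r+m)$ on $\Lambda(\sigma,z)$, and $H(2r+m)$ on $\Lambda(\sigma,z,\pi)$. We grade these algebras by
\[
\deg\sigma_i=0,\qquad\deg z_a=1,\qquad\deg\pi_i=2.
\]
In type $H$, a function of degree $j+2$ gives a derivation of degree $j$.

\begin{prop}\label{forms}
Let $\g$ be $W(r+m)$, $S(r+m)$ or $H(2r+m)$. In type $S$ assume that $p\nmid m-1$. There is a good $\lambda$ such that restriction of derivations to $\Lambda(\sigma)$ is an isomorphism of restricted Lie superalgebras from $\g^\lambda(0)$ onto $\aa$ in type $W$, and onto $\aa\cap S(r)$ in types $S$ and $H$.
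\end{prop}

\begin{proof}
In type $H$ we write $w$ for $H_w$, which is harmless by \eqref{lift}. In types $W$ and $H$ we then have
\[
\g(0)=W(r)\oplus\big(\Lambda(\sigma)\otimes\zz(0)\big),\qquad
\g(1)=\big(\Lambda(\sigma)\otimes\zz(1)\big)\oplus\bigoplus_a z_aW(r).
\]
With $\rho$ as in Lemma \ref{rigid}, define
\[
\lambda(fY)=\Big(\int f\Big)\rho(Y),\qquad\lambda(z_aw)=\int\alpha_a(w).
\]
Here the integrals are over the variables $\sigma$. The function $\lambda$ is even because $r$ is odd. In type $S$ we take the restriction of the function defined in type $W$.

Step 1: We show that $\lambda$ is good. Let $0\neq x\in\g(-1)$. Write $x=\sum_j g_j\partial_j$, respectively $x=\sum_jg_jz_j$, with $g_j\in\Lambda(\sigma)$. Choose $i$ with $g_i\neq0$, and a triple $\{a,b,c\}$ not containing $i$. Take $y=fz_iz_az_b\partial_c$, respectively $y=fz_iz_az_bz_c$. The first of these elements has divergence zero, so it is available in type $S$.

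A set containing $i$ and two of the points $a,b,c$ is not a triple. Hence $\lambda([x,y])$ is a nonzero multiple of $\int fg_i$, for homogeneous $x$ and $f$. This is nonzero for suitable $f$.

In type $H$ there is also $\g(-2)=\Lambda(\sigma)/\kk$. For non-constant $g\in\Lambda(\sigma)$, choose $w$ with $\int w(g)\neq0$. Then
\[
\lambda(\{g,H_wz_az_bz_c\})=\pm\rho(z_az_bz_c)\int w(g)\neq0.
\]
There are no other negative degrees.

Step 2: We compute $\g^\lambda(0)$ in types $W$ and $H$. Let $x=v+\sum_ig_iX_i\in\g(0)$ be homogeneous, with $v\in W(r)$, $g_i\in\Lambda(\sigma)$ and $X_i\in\zz(0)$. By \eqref{div},
\[
\lambda([x,fY])=\int\Big(\sum_ig_i\,\rho([X_i,Y])-\dv(v)\rho(Y)\Big)f.
\]
Apply Lemma \ref{rigid}(2) to the coefficient of each monomial in $\sigma$. We find that this expression vanishes for all $f$ and $Y$ if and only if
\begin{itemize}
\item $x=v+\dv(v)E$, in type $W$;
\item $x=v$ and $\dv v=0$, in type $H$.
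\end{itemize}

Assume this holds. In type $W$, put $I=\Lambda(\sigma)Z\cdot E\subseteq\g(1)$. By Lemma \ref{rigid}(1), $\lambda$ vanishes on $I$. Put $I=0$ in type $H$. In both types,
\[
[x,z_aw]\equiv(-1)^{|v|}z_a\big([v,w]+\dv(v)w\big)\pmod I.
\]
Using \eqref{div} again, we obtain
\[
\lambda([x,z_aw])=-(-1)^{|v|}\int(L_v\alpha_a)(w).
\]
This vanishes for all $a$ and $w$ exactly when $v\in\aa$. The restriction of $x$ to $\Lambda(\sigma)$ is $v$, and restriction preserves brackets and $p$-th powers. The assertion follows in types $W$ and $H$.

Step 3: We treat type $S$. Put $n=r+m$. If $u\in\Lambda(\sigma,z)$ has degree $j$, then $\dv(uE)=(j-m)u$. Since $p\nmid m-1$, it follows that
\[
W(n)(1)=S(n)(1)\oplus I.
\]
The element $E$ is central in $W(n)(0)$, so $I$ is a $W(n)(0)$-submodule. As $\lambda(I)=0$, we get $S(n)^\lambda(0)=S(n)\cap W(n)^\lambda(0)$. The divergence of $v+\dv(v)E$ is $(1-m)\dv v$. So this intersection is $\aa\cap S(r)$.
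\end{proof}

\subsection{From $1$-forms to centralizers}
Let $C$ be a finite set of even derivations of $\Lambda(y_1,\dots,y_d)$, and let $\cc$ be its centralizer in $W(d)$. Adjoin odd variables $\eta_i$ conjugate to the $y_i$, and further odd variables $\tau_1,\dots,\tau_\varepsilon$, where $\varepsilon$ is odd. Let $\sigma=(y,\eta,\tau)$, so that $r=2d+\varepsilon$. For $u\in W(d)$ put
\[
h_u=\sum_iu(y_i)\eta_i,\qquad\tilde u=\{h_u,\cdot\}\in W(r),
\]
with $\tilde u(\tau_j)=0$. Consider the $1+\varepsilon+|C|$ even $1$-forms
\[
\theta(w)=\sum_iw(y_i)\eta_i,\qquad\beta_j(w)=w(\tau_j)\tau_j,\qquad\delta_c(w)=w(h_c)\quad(c\in C).
\]
Let $\aa\subseteq W(r)$ be their common stabilizer. The forms are homogeneous in $\eta$, so $\aa$ is graded by the degree in $\eta$.

\begin{lemma}\label{cotangent}
The algebras $\aa$ and $\aa\cap S(r)$ are non-negatively graded. Both have degree zero part $\{\tilde u\mid u\in\cc\}\cong\cc$.
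\end{lemma}

\begin{proof}
Write $v(\tau_j)=g_0+\tau_jg_1$, with $g_0$ and $g_1$ independent of $\tau_j$. By \eqref{Lie},
\[
(L_v\beta_j)(\partial/\partial\tau_j)=g_0+2\tau_jg_1.
\]
So $L_v\beta_j=0$ if and only if $v(\tau_j)=0$. Again by \eqref{Lie}, the condition $L_v\theta=0$ reads
\begin{equation}\label{theta}
\sum_i\big(w(v(y_i))\eta_i+(-1)^{|v|}w(y_i)v(\eta_i)\big)=0\qquad\text{for all }w.
\end{equation}

If $v$ has negative degree, then $v(y_i)=0$. Taking $w=\partial/\partial y_j$ in \eqref{theta} gives $v(\eta_j)=0$, so $v=0$.

If $v$ has degree zero, then $v(y_i)\in\Lambda(y,\tau)$. Taking $w=\partial/\partial\tau_j$ shows that $v(y_i)\in\Lambda(y)$, so $v$ restricts to some $u\in W(d)$. The remaining equations say that
\[
v(\eta_j)=-(-1)^{|v|}\sum_i\frac{\partial u(y_i)}{\partial y_j}\,\eta_i,
\]
that is, $v=\tilde u$.

Finally, $\tilde u(h_c)=h_{[u,c]}$ is linear in $\eta$. Hence $L_{\tilde u}\delta_c=0$ if and only if $[u,c]=0$. Hamiltonian derivations have divergence zero, so $\tilde u\in S(r)$.
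\end{proof}

\subsection{Frames}
For a vector space $N$, we regard $N$ as the span of the odd generators of $\Lambda(N)$. We identify $\gl(N)$ with the derivations of $\Lambda(N)$ of degree zero.

\begin{defn}
A \emph{frame} of a restricted Lie superalgebra $\s$ is a pair $(N,C_0)$ such that:
\begin{itemize}
\item[(F1)] $N=N'\oplus N''\oplus N'''$ is a faithful finite-dimensional restricted $\s_\bz$-module, with $N'\cong N''\cong\s_\bo^*$;
\item[(F2)] $C_0$ is a finite set of even, homogeneous, $\s_\bz$-invariant derivations of $\Lambda(N)$, and it contains a basis of $\End_{\s_\bz}(N)$;
\item[(F3)] the centralizer of $C_0$ in $\gl(N)$ is $\s_\bz$.
\end{itemize}
\end{defn}

\begin{prop}\label{centralizer}
Every restricted Lie superalgebra $\s$ has a frame. Given a frame $(N,C_0)$, put $d=\dim\s_\bo+\dim N$. Then there are a grading of $\Lambda(d)$, with generators in degrees $0$ and $1$, and a set $C$ of at most $|C_0|+1$ even homogeneous derivations, such that the centralizer $\cc$ of $C$ in $W(d)$ satisfies
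\[
\cc=\bigoplus_{j\geqslant0}\cc(j),\qquad\cc(0)\cong\s
\]
as restricted Lie superalgebras. The generators of degree $1$ can be indexed by any given basis of $N$, so that $\s_\bz$ acts on them as it does on $N$, modulo monomials of length at least two.
\end{prop}

We prove this proposition in \S\ref{last}.

\subsection{The proof of Theorem \ref{main}}\label{mainproof}
Choose a frame of $\s$, and take $d$, $C$ and $\cc$ as in Proposition \ref{centralizer}. Put
\begin{equation}\label{threshold}
n(\s)=4(\dim\s_\bo+\dim N)+|C_0|+13,
\end{equation}
and let $n\geqslant n(\s)$.

Put $r=2d+\varepsilon$. Put $m=n-r$ in types $W$ and $S$, and $m=n-2r$ in type $H$. We take $\varepsilon=1$ in types $W$ and $H$. In type $S$ we choose $\varepsilon\in\{1,3\}$ so that $p\nmid m-1$. In all cases $m\geqslant|C_0|+7$. So we can take as the forms $\alpha_a$ the forms $\theta$, $\beta_j$, $\delta_c$, supplemented by zeros.

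Let $\lambda$ be given by Proposition \ref{forms}. By that proposition, Lemma \ref{cotangent} and Proposition \ref{centralizer}, there are surjections
\begin{equation}\label{chain}
\g^\lambda(0)\longrightarrow\cc\longrightarrow\s.
\end{equation}
Each of them is the projection onto degree zero for a non-negative grading.

Let $\varphi$ be any even linear function on $\g$ that vanishes on $\g(j)$ for $j\neq0$ and restricts on $\g^\lambda(0)$ to the pull-back of $\psi$. Put $\chi=\lambda+\varphi$. By Proposition \ref{reduce} and two applications of Lemma \ref{positive}, $(\g,\chi)$ reduces to $(\s,\psi)$. This proves the theorem. \qed

\section{The dimensional lower bounds}\label{lower}

We now apply Theorem \ref{main} to two families of algebras. In each case we give a frame whose size does not depend on $p$.

\subsection{The proof of Theorem \ref{bounds}(1)}
Choose $\alpha\in\kk\setminus\mathbb F_p$. Let $\s$ have central even basis elements $h_1,h_2$ with $h_i^{[p]}=h_i$, and odd basis elements $x_1,\dots,x_{2t}$ with
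\[
[x_i,x_j]=\delta_{ij}(h_1-\alpha h_2).
\]
The assignment $h_1\mapsto\alpha$, $h_2\mapsto1$, $x_i\mapsto0$ defines a one-dimensional module. Its $p$-character $\psi$ satisfies $\psi(h_1)^p=\alpha^p-\alpha\neq0$ and $\psi(h_2)=0$. Hence $d_0(\psi)=0$, $d_1(\psi)=2t$ and $\kappa(\psi)=2^t$.

To construct a frame, let $N'\oplus N''$ be the trivial module with basis $e_1,\dots,e_{4t}$. Let $N'''=\kk^2$, with $h_1$ and $h_2$ acting by the two diagonal matrix units. Let $C_0$ consist of a basis of $\End_{\s_\bz}(N)$ and the derivation
\[
D_0=e_2e_3e_4\,\partial/\partial e_1.
\]
An element of $\gl(N)$ that commutes with $\End_{\s_\bz}(N)$ acts by a scalar on each of the three isotypic components. If $\mu$ is the scalar on the trivial component, then its bracket with $D_0$ is $2\mu D_0$. This proves (F3).

We have $|C_0|=16t^2+3$, so \eqref{threshold} equals $16t^2+24t+24$. The assertion now follows from Theorem \ref{main}. \qed

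\subsection{A Poisson superalgebra without small modules}
Let $\mathfrak p$ be $\Lambda(x_1,x_2,x_3)$ with the Poisson bracket $\{x_i,x_j\}=\delta_{ij}$, regarded as a Lie superalgebra. We denote its constant function by $\zeta$, its cubic monomial by $\omega$, and its quadratic monomials by $a_1,a_2,a_3$. The indexing is such that $a_i$ is the product of $x_j$ and $x_k$ for $(i,j,k)$ a cyclic permutation of $(1,2,3)$. The $a_i$ span $\so_3$, and
\[
[x_i,x_j]=\delta_{ij}\zeta,\qquad[x_i,\omega]=a_i,\qquad[\omega,\omega]=0.
\]
We use the usual $p$-map on $\so_3$, and put $\zeta^{[p]}=0$.

Let $\s$ be the direct sum of $2t$ copies of $\mathfrak p$, with their elements $\zeta$ identified. Define $\psi$ by $\psi(\zeta)=1$ and $\psi=0$ on the copies of $\so_3$. Then $d_0(\psi)=0$, $d_1(\psi)=6t$ and $\kappa(\psi)=2^{3t}$.

\begin{lemma}\label{anomaly}
The dimension of every simple $U_\psi(\s)$-module $M$ is divisible by $2^{3t}$ and is at least $2^{4t}$.
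\end{lemma}

\begin{proof}
All products below are taken in $\End(M)$. Since $\zeta^p=1$, the central element $\zeta$ acts as $1$. The $6t$ elements $x_i$ generate a Clifford algebra $\mathrm{Cl}$, which is a matrix algebra of size $2^{3t}$. This gives the divisibility.

Fix one copy of $\mathfrak p$. For $(i,j,k)$ cyclic, put
\[
b_i=a_i-x_jx_k,\qquad u=\omega-x_1x_2x_3-\sum_ix_ib_i.
\]
The elements $a_i$ and $x_jx_k$ have the same brackets with $x_1,x_2,x_3$. So the $b_i$ commute with $\mathrm{Cl}$. Since $[x_i,x_1x_2x_3]=x_jx_k$, the element $u$ supercommutes with $\mathrm{Cl}$. From $[a_j,a_k]=-a_i$ we get $[b_j,b_k]=-b_i$.

Let $\Gamma_l$ be the superalgebra generated by $b_1,b_2,b_3,u$ for the $l$-th copy. The algebras $\mathrm{Cl},\Gamma_1,\dots,\Gamma_{2t}$ supercommute with one another, and together they generate the image of $U_\psi(\s)$. The radical of $\Gamma_l$ generates a nilpotent ideal of this image, and the even central idempotents of $\Gamma_l$ are central in it. As $M$ is simple, $\Gamma_l$ is a simple superalgebra.

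Suppose $\Gamma_l=\kk$. Then $u=0$ because $u$ is odd, and $b_i=0$ because $b_i$ is a commutator. So $\omega=x_1x_2x_3$, and
\[
0=[\omega,\omega]=2(x_1x_2x_3)^2=-\tfrac14,
\]
a contradiction. Hence $\dim\Gamma_l\geqslant2$.

A tensor product of simple superalgebras over $\kk$ is simple \cite[Chapter 12]{Kl}. So $\mathrm{Cl}\otimes\Gamma_1\otimes\dots\otimes\Gamma_{2t}$ embeds in $\End(M)$. This gives $(\dim M)^2\geqslant2^{6t}\cdot2^{2t}$.
\end{proof}

\subsection{The proof of Theorem \ref{bounds}(2)}
We keep $\s$ and $\psi$ as above, and first construct a frame. The module $N'\oplus N''$ is the sum of a trivial module with basis $e_1,\dots,e_{4t}$ and, for each $l$, two copies of the natural module $\kk^3$ of the $l$-th $\so_3$. Let $c_{l,i}$ and $c'_{l,i}$ be corresponding orthonormal bases of these two copies. Let $N'''$ have basis $j_1,j_2$, with $\zeta j_1=j_2$, $\zeta j_2=0$, and with the copies of $\so_3$ acting by zero.

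Let $C_0$ consist of a basis of $\End_{\s_\bz}(N)$ and the derivations
\[
D_0=e_2e_3e_4\frac{\partial}{\partial e_1},\qquad
D_l=e_1\sum_ic_{l,i}c'_{l,i}\frac{\partial}{\partial e_1}\quad(1\leqslant l\leqslant2t).
\]
Suppose $X\in\gl(N)$ commutes with $\End_{\s_\bz}(N)$. Then $X$ acts by the same matrix $X_l$ on the two copies of $\kk^3$ with index $l$. On the span of the $e_i$, $j_1$ and $j_2$ it acts as $\mu+\nu\zeta$, for some scalars $\mu$ and $\nu$. The equation $[X,D_0]=0$ gives $\mu=0$, and $[X,D_l]=0$ gives $X_l\in\so_3$. This proves (F3).

We have
\[
\dim\s_\bo=8t,\qquad\dim N=16t+2,\qquad\dim\End_{\s_\bz}(N)=16t^2+16t+2.
\]
Hence $|C_0|=16t^2+18t+3$, and \eqref{threshold} equals $16t^2+114t+24$. By Theorem \ref{main} and Lemma \ref{anomaly}, every $\chi=\lambda+\varphi$ constructed in \S\ref{mainproof} has the required property on dimensions. It remains to choose $\varphi$ so that $\chi$ is nilpotent.

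By Proposition \ref{centralizer}, two of the variables $y_i$ correspond to $j_1$ and $j_2$. We denote them by the same letters. For $D\in\g$, let $\varphi(D)$ be the coefficient of the monomial $j_2$ in $D(j_1)$. This function is even, and vanishes on $\g(j)$ for $j\neq0$. It also vanishes on the components of positive degree for the two gradings in \eqref{chain}. On $\s_\bz$ it is the coefficient of $\zeta$, which is $\psi$. So this $\varphi$ is allowed.

Now regrade $\g$. Give $j_2$ weight $1$, the other variables $\sigma_i$ weight $0$, and each $z_a$ weight $3$. In type $H$, give $\pi_i$ weight $6$ minus the weight of $\sigma_i$. Then $\varphi$ is supported in degree $1$. The old component $\g(1)$, on which $\lambda$ is supported, lies in degrees $2$, $3$ and $4$. Hence $\chi$ is nilpotent. \qed

\subsection{The proof of Corollary \ref{ratios}}
Write $x=e/(2^ap^b)$ with $e$ a positive integer. Take $h_1$, $h_2$ and $\alpha$ as in the proof of Theorem \ref{bounds}(1). Adjoin an odd space of dimension $2a$ with a non-degenerate symmetric form. Adjoin also an even symplectic space of dimension $2b$, with $p$-map zero on a basis. On each of the two spaces, define the bracket to be the form times $h_1-\alpha h_2$, and let the two spaces commute. Call the resulting algebra $\mathfrak h$.

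As before, $\mathfrak h$ has a one-dimensional module, and its $p$-character has Kac--Weisfeiler number $2^ap^b$. Tensoring with the natural module of $\gl_e$ gives a simple module of $\s=\gl_e\oplus\mathfrak h$ of dimension $e$, with the same Kac--Weisfeiler number. Now apply Theorem \ref{main}. \qed

\section{The proof of Proposition \ref{centralizer}}\label{last}

We construct a frame in \S\ref{existence}, and the algebra $\Lambda(d)$ with its derivations in \S\ref{coinduced}. The centralizer is computed in \S\ref{rigidity}.

\subsection{}\label{existence}
Let $K=U_0(\s_\bz)$, with comultiplication $\Delta$ and counit $\epsilon$. Let $N'''=K_1\oplus K_2\oplus K_3$ be the sum of three copies of the left regular module. Define a derivation $D$ of $\Lambda(N)$ as follows. On $K_1$ it is the iterated comultiplication
\[
\Delta^{(2)}:K_1\longrightarrow K_1\otimes K_2\otimes K_3\subseteq\Lambda^3(N),
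\]
and on the other summands of $N$ it is zero. Then $D$ is even, homogeneous and $\s_\bz$-invariant. Let $C_0$ consist of $D$ and a basis of $\End_{\s_\bz}(N)$.

Suppose $X\in\gl(N)$ commutes with $C_0$. Since $X$ commutes with the projection onto $K_1$, we have $X(1)=u$ for some $u\in K_1$. Every vector of $N$ is the image of $1\in K_1$ under an element of $\End_{\s_\bz}(N)$. So $X$ acts on all of $N$ as $u$. Evaluating $[X,D]=0$ at $1\in K_1$ gives
\[
\Delta^{(2)}(u)=u\otimes1\otimes1+1\otimes u\otimes1+1\otimes1\otimes u.
\]
Applying $\epsilon^{\otimes3}$ gives $2\epsilon(u)=0$. Applying $1\otimes1\otimes\epsilon$ then shows that $u$ is primitive. The primitive elements of $U_0(\s_\bz)$ are the elements of $\s_\bz$. Hence $(N,C_0)$ is a frame.

\subsection{}\label{coinduced}
Now let $(N,C_0)$ be any frame. The dual $R=U_0(\s)^*$ is a supercommutative algebra. Multiplication on the two sides of $U_0(\s)$ gives two supercommuting restricted actions $\mathsf l$ and $\mathsf r$ of $\s$ on $R$ by derivations. For even $x$ they are
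\[
(\mathsf l(x)f)(u)=f(ux),\qquad(\mathsf r(x)f)(u)=-f(xu).
\]
Let $\s_\bz$ act diagonally on $R\otimes\Lambda(N)$, through $\mathsf r$ on the first factor. Put
\[
B=(R\otimes\Lambda(N))^{\s_\bz}=\Hom_{U_0(\s_\bz)}(U_0(\s),\Lambda(N)).
\]
This algebra is graded by the degree in $N$, say $B=\bigoplus_i B_i$. The algebra $\s$ acts on it through $\mathsf l$, by derivations of degree zero.

Let $s_a$ be a basis of $\s_\bo$. Let $\xi^a$ be the dual basis of $\s_\bo^*$, and $c^a$ its copy in $N'$. Filter $U_0(\s)$ by the number of odd factors. By the PBW theorem, the dual decreasing filtration of $B$ has associated graded algebra
\begin{equation}\label{grB}
\gr B=\Lambda(\xi)\otimes\Lambda(N).
\end{equation}
Lift the $\xi^a$ to odd elements of $B_0$, and a basis of $N$ to odd elements of $B_1$. By \eqref{grB}, these lifts identify $B$ with $\Lambda(d)$. The filtration is the one by the ideals $\mm^jB$, where $\mm$ is the maximal ideal of $B_0$.

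The operators $\mathsf l(s_a)$ induce $\pm\partial/\partial\xi^a$ on $\gr B$. For $x\in\s_\bz$, the operator $\mathsf l(x)$ preserves $\mm$ and induces the given action of $x$ on $B/\mm B=\Lambda(N)$. This proves the last assertion of the proposition. It also shows that $\mathsf l$ is injective.

Each $D\in C_0$ acts on $B$ as $1\otimes D$. In addition, put
\[
Q=\sum_a(1\otimes c^a)\,(\mathsf r(s_a)\otimes1).
\]
This is an even derivation of degree one. The tensor $\sum_a c^a\otimes s_a$ is $\s_\bz$-invariant, so $Q$ preserves $B$. It maps $\mm^jB$ into $\mm^{j-1}B$, and up to signs it induces on \eqref{grB} the operator
\[
\overline Q=\sum_ac^a\frac{\partial}{\partial\xi^a}.
\]
Let $C=C_0\cup\{Q\}$. All elements of $C$ commute with $\mathsf l(\s)$.

\subsection{}\label{rigidity}
The centralizer $\cc$ of $C$ is graded. The identity of $N$ lies in the span of $C_0$, and acts on a derivation of degree $-1$ by the scalar $-1$. Hence $\cc$ has no components of negative degree. It remains to show that $\cc(0)=\mathsf l(\s)$.

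Let $v\in\cc(0)$ be homogeneous. After subtracting an element of $\mathsf l(\s_\bo)$, we may assume that $v(\mm)\subseteq\mm$. Then $v$ induces a derivation of degree zero of $B/\mm B=\Lambda(N)$ that commutes with $C_0$. By (F3), this derivation belongs to $\s_\bz$. After subtracting an element of $\mathsf l(\s_\bz)$, we may therefore assume that $v(B)\subseteq\mm B$. We claim that for $j\geqslant1$,
\begin{equation}\label{induction}
v(B)\subseteq\mm^jB\quad\Longrightarrow\quad v(B)\subseteq\mm^{j+1}B.
\end{equation}
Since $\mm$ is nilpotent, this will give $v=0$.

Put $N^+=N''\oplus N'''$. Write $B_1=B_1'\oplus B_1^+$ according to $N=N'\oplus N^+$. The derivation $v$ commutes with $\End_{\s_\bz}(N)$, so it preserves both summands.

First let $b\in B_0\oplus B_1^+$. The class of $v(b)$ modulo $\mm^{j+1}B$ lies in $\Lambda^j(\xi)\otimes(\kk\oplus N^+)$. It is killed by $\overline Q$, because
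\[
Q(v(b))=v(Q(b))\in\mm^jB.
\]
The products of the $c^a$ with a basis of $\kk\oplus N^+$ are linearly independent in $\Lambda(N)$. Moreover, an element of $\Lambda^j(\xi)$ with $j\geqslant1$ is zero if all its partial derivatives vanish. So $\overline Q$ is injective on $\Lambda^j(\xi)\otimes(\kk\oplus N^+)$, and $v(b)\in\mm^{j+1}B$.

Next let $b\in B_1'$. Choose $T\in\End_{\s_\bz}(N)$ mapping $N'$ isomorphically onto $N''$. By the previous case,
\[
T(v(b))=v(T(b))\in\mm^{j+1}B.
\]
The map induced by $T$ on $\Lambda^j(\xi)\otimes N'$ is injective. Hence $v(b)\in\mm^{j+1}B$ in this case too.

Since $B_0$ and $B_1$ generate $B$, we obtain \eqref{induction}. Thus $\cc(0)=\mathsf l(\s)\cong\s$, and Proposition \ref{centralizer} is proved. \qed

\end{document}
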